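\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Walls and termination of flips for symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rque}{Remark}[section]

\def\rit{{\mathbb R}}
\def\cit{{\mathbb C}}
\def\qit{{\mathbb Q}}
\def\pit{{\mathbb P}}
\def\0{{\mathcal O}}
\def\M{{\mathcal M}}
\def\A{{\mathcal A}}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\maketitle
\begin{abstract}
The contact resolutions of a projectivised nilpotent orbit closure
correspond to the chambers of its movable cone. We show that for every
symplectic variety which is projective over a base, the analogous chambers
are cut out by a locally finite arrangement of hyperplanes, compatible with
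the reflections in exceptional divisors. We deduce that if a pair on a
symplectic variety has a log minimal model, then every sequence of flips
for this pair terminates. In particular, termination of flips holds for
all pairs on projective primitive symplectic varieties with $b_2\geq 5$,
in every dimension and with no condition on the singularities.
\end{abstract}

\section{Introduction}

Let $\0$ be a nilpotent orbit in a simple complex Lie algebra, and suppose
that its closure has a symplectic resolution. Building on work of Namikawa
\cite{Na1}, Fu \cite{Fu} described the birational geometry of
$\pit(\overline{\0})$ as follows:

(i) its contact resolutions are its minimal models;

(ii) they are the projectivisations of the symplectic resolutions of
$\overline{\0}$;

(iii) their nef cones subdivide the movable cone.

The minimal model program (MMP) over $\pit(\overline{\0})$ is therefore a
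walk through finitely many chambers. On a general symplectic variety $X$,
for instance a projective one, there can be infinitely many chambers. The
basic question is then whether the walk directed by an effective divisor
$\Delta$ stops, whatever extremal rays are chosen. This is the conjecture
on termination of flips for the pair $(X,\Delta)$.

Termination was proved for projective irreducible symplectic manifolds by
Matsushita--Zhang \cite{MZ} and Lehn--Pacienza \cite{LP}. It was extended
to primitive symplectic varieties with terminal hyperquotient singularities
by Lehn--Mongardi--Pacienza \cite{LMP1}. These proofs follow Shokurov
\cite{Sh} and use the semicontinuity of minimal log discrepancies, which
accounts for the restriction on the singularities. We argue with the
chambers instead.

We first prove (Theorem \ref{walls}) that on any $\qit$-factorial terminal
symplectic variety, projective over a base, the chambers are cut out by
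entire hyperplanes, and that these hyperplanes are compatible with the
reflections in exceptional divisors. This was known over a conical
symplectic variety \cite{Na2}, and in compact cases through the monodromy
group (\cite{Ma}, \cite{AV}, \cite{LMP2}). Our proof reduces to the conical
case by means of Kaledin's conjecture, which is now a theorem of Xu and
Zhuang \cite{XZ}, following Namikawa and Odaka \cite{NO}.

The main result (Theorem \ref{main}) is that {\em if a pair on a symplectic
variety has a log minimal model, then every MMP for this pair terminates}.
A sequence of flips crosses each hyperplane at most once, and the
reflections confine the hyperplanes that it can cross to a finite set.
This gives termination whenever $\Delta$ is big, and for Lagrangian
fibrations (Corollary \ref{big}). In the last section we combine it with
the cone conjecture, proved in \cite{LMP2}, and obtain {\em termination for
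all pairs on projective primitive symplectic varieties with $b_2\geq5$}
(Theorem \ref{proj}). The same holds for every projective symplectic
variety, except possibly when one of its factors has a terminalisation with
$b_2=4$. That case is not settled here.

\section{Minimal models}

All varieties are complex and quasi-projective. We fix a variety $S$. The
varieties $X, X', T,\dots$ are normal and projective over $S$, maps between
them are over $S$, and the words ample, nef, big and movable are relative
to $S$ unless another base is named. A {\em contraction} is a birational
morphism between such varieties.

Following \cite{Be}, $X$ is {\em symplectic} if its smooth part has a
symplectic form $\omega$ which extends to a regular form on a resolution.
Then $K_X\sim0$ and $X$ has canonical singularities. The target of a
contraction of $X$ is again symplectic, and so is a variety isomorphic to
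$X$ in codimension one. A {\em terminalisation} is a crepant contraction
$\hat X\to X$ with $\hat X$ terminal and $\qit$-factorial. It exists by
\cite{BCHM}, and $\hat X$ is symplectic. If $\dim X=2n$, the prime divisors
of $\hat X$ are the divisors over $X$ along which $\omega^n$ has order
zero. Hence a birational map which matches the symplectic forms induces an
isomorphism in codimension one between terminalisations.

Let $\Delta$ be an effective $\rit$-Cartier $\rit$-divisor on $X$. A
{\em step} of a $\Delta$-MMP is a pair of contractions
$X\to T\leftarrow X^+$ such that the first is not an isomorphism, the second
contracts no divisor, and both $-\Delta$ and the strict transform $\Delta^+$
are ample over $T$. Since $K_X\sim 0$, this includes all flips and
divisorial contractions of $(X,\Delta)$ when this pair is log canonical.

A {\em nef model} of $(X,\Delta)$ is a birational map
$X\dashrightarrow X_m$ to a symplectic variety, matching the forms, together
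with a nef $\rit$-Cartier divisor $\Delta_m$ such that
\begin{equation}\label{nefmodel}
p^*\Delta=p_m^*\Delta_m+F,\qquad F\geq0 \text{ and } p_m\text{-exceptional},
\end{equation}
where $p$ and $p_m$ are the maps from a common resolution. For small
$\varepsilon>0$ the pair $(X,\varepsilon\Delta)$ is klt, and any log minimal
model of it gives a nef model.

For the rest of this section, $X$ is symplectic, terminal and
$\qit$-factorial. A {\em model} of $X$ is a $\qit$-factorial variety $X'$
with a map $X\dashrightarrow X'$ which is an isomorphism in codimension one.
Models are terminal and symplectic. Strict transform identifies their spaces
of real numerical divisor classes with $N^1(X/S)$. Let $\M$ be the closed
movable cone and $\M^\circ$ its interior. The open cones $\Amp(X')$ are
pairwise disjoint and lie in $\M^\circ$. We call a class {\em regular} if
it belongs to one of them. A class which is nef but not ample on some model
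is not regular. A {\em $\Delta$-flop} is a step in which $X\to T$ is small
of relative Picard number one.

We use the following consequences of \cite{BCHM}.

(M1) If $\Delta$ is effective and big, the $\Delta$-MMP with scaling of an
ample divisor terminates. A nef and big class is the pull-back of an ample
class by a contraction. A movable class is non-negative on curves covering
a divisor, so a big class in $\M$ is nef on some model.

(M2) If $X\to T$ is a contraction, there are finitely many models over $T$.
Their cones of curves over $T$ are spanned by finitely many curves, and
their nef cones cover the movable cone in $N^1(X/T)$.

\begin{Lem}\label{local}
Let $x$ be a nef and big class, $X\to T$ the contraction which it defines
and $\rho:N^1(X/S)\to N^1(X/T)$ the projection. Then $x$ has an open
neighbourhood $U$ such that $U\cap\M$ is covered by the nef cones of the
models over $T$, and $y\in U\cap\M$ is regular if and only if $\rho(y)$ is
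regular over $T$.
\end{Lem}
\begin{proof}
Let $X'$ be a model over $T$. Write $x=A+B$ on $X'$, with $A$ ample and $B$
effective. By the cone theorem for $(X',\varepsilon B)$, the closed cone of
curves is generated by its part where $B+A/2\geq0$ and by finitely many
curves. Every class $y$ near $x$ is positive on the non-zero elements of
that part, and on those of the finitely many curves which are not
contracted to $T$. So $y$ is nef (resp. ample) on $X'$ if and only if
$\rho(y)$ is nef (resp. ample) over $T$. Now apply (M2).
\end{proof}

\section{Exceptional divisors}

Up to Lemma \ref{mid}, $X$ is symplectic, terminal and $\qit$-factorial, of
dimension $2n$. A prime divisor is called {\em exceptional} if it is
contracted by a contraction of some model. The first lemma is well known
(compare \cite{Wi}).

\begin{Lem}\label{ade}
Let $g:X\to T$ contract the prime divisor $E$. Then $g(E)$ has codimension
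two. The components of a general fibre of $E\to g(E)$ are smooth rational
curves tangent to $\ker(\omega|_E)$, and they have the same numerical class
$e$. Either they are pairwise disjoint and $E\cdot e=-2$, or there are two
of them, meeting in one point, and $E\cdot e=-1$.
\end{Lem}
\begin{proof}
Reflexive forms on klt varieties can be pulled back functorially along
arbitrary morphisms \cite{Ke}. So $\omega|_E$ is generically the pull-back
of a form on $g(E)$. Its kernel has dimension one since $E$ is a
hypersurface, which gives the codimension and the tangency.

Near a general point of $g(E)$, the canonical variety $T$ is analytically
the product of a Du Val singularity and a smooth germ, and $g$ is given by
the minimal resolution. As $E$ is irreducible, the components of its fibre
form a single orbit of the monodromy action on the Dynkin diagram. The only
orbit containing two adjacent vertices is the middle pair of $A_{2k}$.
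\end{proof}

\begin{Lem}\label{curve}
In this situation, for every model $X'$ the map $X\dashrightarrow X'$ is an
isomorphism near a general fibre of $E\to g(E)$. Consequently the linear form
$e$ on $N^1(X/S)$ depends only on $E$, and on every model it is represented
by curves covering $E$.
\end{Lem}
\begin{proof}
Let $p$ and $p'$ be the projections from the normalised graph. By
$\qit$-factoriality their exceptional loci have pure codimension one, so they
coincide. Let $B\subset X$ be the image of this locus. It has codimension at
least two, and the map is an isomorphism on $X\setminus B$. The fibres of
$p'$ are rationally chain connected \cite{HM} and $p$ is finite on them.
Thus $B$ is covered by complete rational curves.

Suppose that $B\cap E$ dominates $g(E)$. Then some component $B_0$ of $B$ has
dimension $2n-2$, lies in $E$ and dominates $g(E)$. It meets the smooth part
of $X$ because $X$ is terminal. By the proof of Lemma \ref{ade},
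$\omega^{n-1}|_{B_0}\neq0$. This form is regular on a resolution of $B_0$,
which is impossible for a variety covered by complete rational curves.

The last assertion follows, since the curves in Lemma \ref{ade} are the
general leaves of the foliation $\ker(\omega|_E)$, whichever contraction is
used.
\end{proof}

Note that $e\geq0$ on $\M$, so $e>0$ on $\M^\circ$. As in \cite{Ma} and
\cite{Na2}, we attach to $E$ the reflection
$$
s_E(x)=x-2\,\frac{x\cdot e}{E\cdot e}\,E .
$$

\begin{Lem}\label{finite}
Let $E_1,\dots,E_k$ be the prime divisors contracted by a contraction
$g:X\to T$. Then the reflections $s_{E_j}$ generate a finite group $W_g$,
which fixes the classes pulled back from $T$.
\end{Lem}
\begin{proof}
Let $d_j$ be the number of components of a general fibre of $E_j$. The number
$d_j(E_i\cdot e_j)$ vanishes if $g(E_i)\neq g(E_j)$. Otherwise it is the
intersection number of $E_i$ and $E_j$ on a resolved transversal surface.
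These numbers therefore define a negative definite symmetric form on
$\bigoplus\mathbb Z E_j$. The group preserves this lattice and this form,
and acts trivially on the complementary subspace $\bigcap e_j^\perp$.
\end{proof}

\begin{Lem}\label{mid}
Let $E$ be exceptional and $z=y+cE$, with $y\in\M^\circ$, $c\geq0$ and
$z\cdot e=0$. Then $z$ is nef and big on some model, and the contraction
which it defines contracts $E$.
\end{Lem}
\begin{proof}
The class $z$ is big, so we can run a $z$-MMP with scaling. Suppose that it
contracts a divisor. Let $E'$ be the first one and $e'$ its curve class. From
$z\cdot e'<0\leq y\cdot e'$ we get $E\cdot e'<0$. Hence $E'=E$, which
contradicts $z\cdot e=0$. So the MMP ends with a model. On it, $E$ is covered
by curves of degree zero for $z$, by Lemma \ref{curve}.
\end{proof}

The next lemma reduces arbitrary flips to flops between models.

\begin{Lem}\label{lift}
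Let $X$ be any symplectic variety and $X\to T\leftarrow X^+$ a step of a
$\Delta$-MMP which contracts no divisor. Let $\hat X\to X$ be a
terminalisation and $\hat\Delta$ the pull-back of $\Delta$. Then a non-empty
finite sequence of $\hat\Delta$-flops leads from $\hat X$ to a
terminalisation of $X^+$. If a divisor is $\rit$-Cartier on both $X$ and
$X^+$, its two pull-backs correspond under strict transform.
\end{Lem}
\begin{proof}
Any terminalisation of $X^+$ is a model of $\hat X$ over $T$. Both $X\to T$
and $X^+\to T$ are isomorphisms outside a subset of codimension at least
three in $T$, whereas the divisors contracted by $\hat X\to T$ have images of
codimension two (Lemma \ref{ade}). This proves the last assertion.

In particular $\hat\Delta$ is movable over $T$, but it is not nef over $T$.
The $\hat\Delta$-MMP with scaling over $T$ therefore consists of flops, at
least one in number. Its result maps to the ample model of $\hat\Delta$ over
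$T$, which is $X^+$.
\end{proof}

\section{Birational geometry}

A symplectic variety $C$ is {\em conical} if it is affine, its coordinate
ring is positively graded and its symplectic form is homogeneous of positive
weight. We need two theorems on such varieties.

\begin{Thm}\label{cited}
(i) {\upshape (\cite{XZ})} The completed local ring of a symplectic variety
at any closed point is isomorphic to that of a conical symplectic variety at
its vertex.

(ii) {\upshape (\cite{Na2}; see also \cite{Bel})} Let $\pi:Y\to C$ be a
terminalisation of a conical symplectic variety. There is a finite
$W_\pi$-stable set $\A_C$ of rational hyperplanes in $N^1(Y/C)$ whose open
chambers are the $W_\pi$-translates of the ample cones of the
terminalisations of $C$.
\end{Thm}

Here $W_\pi$ is Namikawa's Weyl group. Throughout this section, $X$ is
symplectic, terminal and $\qit$-factorial.

\begin{Prop}\label{rel}
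Let $g:X\to T$ be a contraction. There is a $W_g$-stable set $\A_T$ of
rational hyperplanes in $N^1(X/T)$ such that a movable class is regular over
$T$ if and only if it lies on none of them.
\end{Prop}
\begin{proof}
Fix a closed point $t\in T$. By Theorem \ref{cited} (i) and Artin
approximation \cite{Ar}, the henselisation $R$ of $\0_{T,t}$ is that of a
conical symplectic variety $C$ at its vertex. Let $\pi:Y\to C$ be a
terminalisation; the $\cit^*$-action lifts to $Y$. The base changes $X_R$ and
$Y_R$ are terminal and crepant over $\Spec R$, so they are isomorphic in
codimension one. Note that $X_R$ need not be $\qit$-factorial.

We first compare divisors. The normalisation of a $\pi$-exceptional prime
divisor has connected fibre over the vertex, because its Stein factorisation
over $C$ is again a cone. So this divisor remains irreducible on $Y_R$. Since
$C$ is a cone with rational singularities, its class group is that of its
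completion \cite{Fl}, hence also that of $R$. It follows that
$\Cl(Y)\to\Cl(Y_R)$ is surjective. For a divisor $D$ on $X$, choose a divisor
on $Y$ which on $Y_R$ is linearly equivalent to the strict transform of $D$,
and let $r(D)\in N^1(Y/C)$ be its class. This class is well defined, since
the $\cit^*$-action moves every complete curve into the central fibre.

Let $X'$ be a model over $T$ and $A$ an ample divisor on it. The formation of
the ample model commutes with \'etale base change, so the ample model of
$r(A)$ over $C$ becomes $X'_R$ over $R$. In particular it is isomorphic to
$Y$ in codimension one. Taking a small $\qit$-factorialisation of it, we
obtain a terminalisation $Y'$ of $C$ and a small morphism
$$
\mu:Y'_R\to X'_R\qquad\text{with}\qquad r=\mu^*.
$$
This shows that $r$ induces a linear map $N^1(X/T)\to N^1(Y/C)$, defined
over $\qit$. We define $\A_T$ as the set of all $r^{-1}(\Pi)$, where $t$ runs
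over $T$ and $\Pi\in\A_C$ does not contain the image of $r$.

Let $x$ be a movable class. By (M2) it is nef on some model $X'$ over $T$.
Suppose first that it is ample on $X'$. For any $t$, the map $r=\mu^*$ sends
a neighbourhood of $x$ into the relative interior of one face of the nef cone
of $Y'$. No $\Pi\in\A_C$ meets the interior of this cone. So if $\Pi$
contains $r(x)$, it contains that face, and hence the image of $r$. Thus $x$
lies on no member of $\A_T$.

Suppose now that $x$ is not ample on $X'$. Then it vanishes on a curve in the
fibre over some $t$. Lift this curve to $Y'$ and write its class as a
positive combination of extremal curves. One of these, say $\gamma$,
satisfies $r(x)\cdot\gamma=0$ and $r(A)\cdot\gamma>0$. As $\gamma^\perp$
supports a facet of the nef cone of $Y'$, it belongs to $\A_C$. Thus $x$ lies
on $r^{-1}(\gamma^\perp)\in\A_T$.

It remains to prove that $\A_T$ is stable. It suffices to find, for each $t$
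and each $g$-exceptional prime divisor $E$, an element $w\in W_\pi$ with
$r\circ s_E=w\circ r$. We have $r(E)=\sum_{j\in J}E_j$, where the $E_j$ are
the $\pi$-exceptional prime divisors corresponding to the components of
$E_R$. On a common \'etale neighbourhood, $X$ and $Y$ agree over the general
point of $\pi(E_j)$, so $r(x)\cdot e_j=x\cdot e$ for all $x$. We distinguish
the two cases of Lemma \ref{ade}.

(a) If $E\cdot e=-2$, then $E_i\cdot e_j=-2\delta_{ij}$ for $i,j\in J$. The
product $w$ of the $s_{E_j}$ sends $r(x)$ to
$r(x)+(x\cdot e)\sum E_j=r(s_Ex)$.

(b) If $E\cdot e=-1$, we group the $E_j$ according to their images in $C$.
Divisors in one group have degree zero on the curves of another. A group is
either one divisor with $E_j\cdot e_j=-1$, or a pair $E_i,E_j$ with
intersection matrix of type $A_2$. Attach to it $s_{E_j}$ or
$s_{E_i}s_{E_j}s_{E_i}$ respectively. The product $w$ of these elements sends
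$r(x)$ to $r(x)+2(x\cdot e)\sum E_j=r(s_Ex)$.
\end{proof}

We now return to the base $S$. A linear hyperplane in $N^1(X/S)$ will be
called a {\em wall} if it meets $\M^\circ$ and contains no regular class.

\begin{Thm}\label{walls}
Let $X$ be a $\qit$-factorial terminal symplectic variety, projective over
$S$.

(i) A class in $\M^\circ$ is regular if and only if it lies on no wall. If
$\alpha$ is the class of a curve contracted by a flop of some model, then
$\alpha^\perp$ is a wall.

(ii) A compact set of big classes in $\M$ meets only finitely many walls.

(iii) If $\Pi$ is a wall and $E$ is exceptional, then $s_E(\Pi)$ contains no
regular class.
\end{Thm}
\begin{proof}
Let $x\in\M$ be big. By (M1) it is nef on some model, and Lemma \ref{local}
provides $T$, $\rho$ and $U$. By Proposition \ref{rel}, the non-regular
classes in $U\cap\M$ are those lying on a member of the countable set
$\A_x=\rho^{-1}(\A_T)$. Hence a hyperplane belongs to $\A_x$ as soon as it has
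a non-empty open subset consisting of non-regular classes of $U\cap\M$.

We claim that a hyperplane $\Pi$ is a wall as soon as it has a non-empty open
subset consisting of non-regular classes of $\M^\circ$. Let $\Omega$ be the
largest such subset. If $x\in\Pi\cap\M^\circ$ is in the closure of $\Omega$,
then $\Pi\in\A_x$ by the above, so $x\in\Omega$. As $\Pi\cap\M^\circ$ is
convex, it is equal to $\Omega$. This proves the claim.

(i) A non-regular class $x\in\M^\circ$ lies on a member of $\A_x$, which is a
wall by the claim. For a flop $X'\to T\leftarrow X''$, the ample classes of
$T$ pull back to an open subset of $\alpha^\perp$. They are not regular, and
they lie in $\M^\circ$ since the nef cones of $X'$ and $X''$ cover a
neighbourhood of them. The claim applies again.

(ii) With $x$ and $U$ as above, the non-regular classes in $U\cap\M$ lie on
finitely many hyperplanes, by Lemma \ref{local} and (M2). A wall which meets
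$U\cap\M$ also meets $U\cap\M^\circ$, by convexity. So it is one of these
hyperplanes.

(iii) We may assume that $s_E(\Pi)$ contains a class $y\in\M^\circ$. Choose
$x\in\Pi\cap\M^\circ$. Since $x\cdot e>0>s_E(y)\cdot e$, the segment
$[x,s_Ey]\subset\Pi$ contains a class $z$ with $z\cdot e=0$. It is the sum of
a class in $\M^\circ$ and a positive multiple of $E$. By Lemma \ref{mid}, $z$
is a big class of $\M$ whose contraction contracts $E$, so $\A_z$ is stable
under $s_E$.

The segment $(z,x]$ lies in $\Pi\cap\M^\circ$, which gives $\Pi\in\A_z$.
Therefore $s_E(\Pi)\in\A_z$. The segment $(z,y]$ lies in
$s_E(\Pi)\cap\M^\circ$, so the claim shows that $s_E(\Pi)$ is a wall.
\end{proof}

\section{Termination of flips}

We keep $X$ as in the previous section and fix an ample class $H$ on it. Let
$\Delta$ be effective, and let
$$
X=X_0\dashrightarrow X_1\dashrightarrow X_2\dashrightarrow\cdots
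$$
be a finite or infinite sequence of $\Delta$-flops. Let $\alpha_i$ be the
class of a flopping curve on $X_i$, viewed as a linear form on $N^1(X/S)$. It
is positive on $\Amp(X_i)$ and negative on $\Amp(X_{i+1})$, and
$\alpha_i(\Delta)<0$.

We call a linear form {\em admissible} if it vanishes on no regular class.
Such a form has constant sign on each ample cone. By Theorem \ref{walls} (i),
every $\alpha_i$ is admissible.

\begin{Lem}\label{sign}
Let $\beta$ be admissible with $\beta(\Delta)\geq0$. If $\beta$ is negative on
$\Amp(X_j)$, then it is negative on $\Amp(X_i)$ for all $i\leq j$. In
particular $\alpha_j(H)>0$ for all $j$, and the walls $\alpha_j^\perp$ are
pairwise distinct.
\end{Lem}
\begin{proof}
Otherwise $\beta$ is positive on $\Amp(X_i)$ and negative on $\Amp(X_{i+1})$
for some $i$. It then vanishes on the common facet of the two nef cones, so
it is a positive multiple of $\alpha_i$. This contradicts
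$\beta(\Delta)\geq0$.

Taking $\beta=-\alpha_j$, we see that $\alpha_j$ is positive on $\Amp(X_i)$
for all $i\leq j$. If $\alpha_i^\perp=\alpha_j^\perp$ with $i<j$, then
$\alpha_j$ is a positive multiple of $\alpha_i$, as both are negative on
$\Delta$. But they have opposite signs on $\Amp(X_{i+1})$.
\end{proof}

This lemma alone does not give termination. The segment $[H,\Delta]$ can
leave the movable cone and the big cone, and there Theorem \ref{walls} (ii)
says nothing. The reflections deal with this difficulty.

\begin{Prop}\label{key}
Suppose that there is a contraction $g:X'\to T$ of a model such that
$\Delta=P+N$ on $X'$, where $P$ is the pull-back of a nef class and $N$ is
effective and $g$-exceptional. Then all the walls $\alpha_i^\perp$ belong to a
finite set which does not depend on the sequence. In particular, the
sequences of $\Delta$-flops starting from $X$ have bounded length.
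\end{Prop}
\begin{proof}
Choose $H'\in\Amp(X')$. For each $g$-exceptional prime divisor $E$, put
$z_E=(H+s_EH)/2$. By Lemma \ref{mid},
$$
K=[H,H']\cup\bigcup_E\,[H,z_E]
$$
is a compact set of big classes in $\M$. By Theorem \ref{walls} (ii) and
Lemma \ref{finite}, it suffices to show that each $\alpha_i^\perp$ is a
$W_g$-translate of a wall meeting $K$. Fix $i$ and recall that
$\alpha_i(H)>0$. There are two cases.

(a) Suppose that $\alpha_i(P)<0$. Since $P$ is in the closure of $\Amp(X')$,
the admissible form $\alpha_i$ is negative on this cone. So $\alpha_i^\perp$
meets $[H,H']$.

(b) Suppose that $\alpha_i(P)\geq0$. Put $\beta_0=\alpha_i$. As long as there
is a $g$-exceptional prime divisor $E$ with $\beta_j(E)<0$, choose one and put
$\beta_{j+1}=\beta_j\circ s_E$. For $x\in\M^\circ$ we have
$$
\beta_{j+1}(x)=\beta_j(x)-2\,\frac{x\cdot e}{E\cdot e}\,\beta_j(E)<\beta_j(x).
$$
As $W_g$ is finite, the process stops, say at $\beta_l$. The inequality also
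shows that every $\beta_j$ is negative on $\Amp(X_{i+1})$.

Every $\beta_j$ is admissible, by induction on $j$. Indeed, if
$\beta_j^\perp$ is a wall, then $\beta_{j+1}$ is admissible by Theorem
\ref{walls} (iii). If it is not a wall, then $\beta_j$ is negative on the
whole of $\M^\circ$, and so is $\beta_{j+1}$.

By construction $\beta_l(N)\geq0$. Moreover $\beta_l(P)=\alpha_i(P)\geq0$,
because $W_g$ fixes $P$. Thus $\beta_l(\Delta)\geq0$, and Lemma \ref{sign}
gives $\beta_l(H)<0$. Since $\beta_0(H)>0$, there is an index $j$ with
$$
\beta_j(H)>0>\beta_{j+1}(H).
$$
Let $E$ be the divisor chosen at this stage. As $s_E$ fixes $z_E$, the forms
$\beta_j$ and $\beta_{j+1}$ take the same value on $z_E$.

If this value is positive, then $\beta_{j+1}$ vanishes at a point of the open
segment $(H,z_E)\subset\M^\circ$, so $\beta_{j+1}^\perp$ is a wall meeting
$K$. Otherwise $\beta_j$ vanishes at a point of $[H,z_E]$, and
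$\beta_j^\perp$ is a wall because $\beta_j$ takes both signs on $\M^\circ$.
Both $\beta_j^\perp$ and $\beta_{j+1}^\perp$ are $W_g$-translates of
$\alpha_i^\perp$.
\end{proof}

\begin{Thm}\label{main}
Let $X$ be any symplectic variety, projective over $S$, and let $\Delta$ be an
effective $\rit$-Cartier $\rit$-divisor. If $(X,\Delta)$ has a nef model, then
every $\Delta$-MMP over $S$ terminates.
\end{Thm}
\begin{proof}
Suppose that $(X_i,\Delta_i)_{i\geq0}$ is an infinite sequence of steps
starting from $(X,\Delta)$. A contracted divisor is covered by
$\Delta_i$-negative curves, so it is a component of $\Delta_i$. Hence, from
some index $k$ on, no divisor is contracted.

Take a common resolution of $X$, $X_k$ and the nef model $X_m$, with maps $p$,
$p_k$ and $p_m$. By the negativity lemma, $p^*\Delta=p_k^*\Delta_k+G$ with $G$
effective and $p_k$-exceptional. Comparing with (\ref{nefmodel}), we get
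$$
p_k^*\Delta_k=p_m^*\Delta_m+(F-G).
$$
The divisor $G-F$ is $p_k$-nef and $p_{k*}(F-G)\geq0$. A second application
of the negativity lemma gives $0\leq F-G\leq F$. So $X_m$ is also a nef model
of $(X_k,\Delta_k)$.

Let $\hat X\to X_k$ and $g:X'\to X_m$ be terminalisations, and let
$\hat\Delta$ be the pull-back of $\Delta_k$. Then $X'$ is a model of $\hat X$,
and on it $\hat\Delta=g^*\Delta_m+N$ with $N$ effective and $g$-exceptional.
By Lemma \ref{lift}, our sequence gives an infinite sequence of
$\hat\Delta$-flops starting from $\hat X$. This contradicts Proposition
\ref{key}.
\end{proof}

\begin{Cor}\label{big}
Let $X$ be a symplectic variety, projective over $S$, and let $\Delta$ be
effective and $\rit$-Cartier. Every $\Delta$-MMP over $S$ terminates if either

(i) $\Delta$ is big over $S$, or

(ii) $\Delta$ is a $\qit$-divisor and the general fibre of $X\to S$ is an
abelian variety.
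\end{Cor}
\begin{proof}
In case (i), the klt pair $(X,\varepsilon\Delta)$ has a log minimal model by
\cite{BCHM}. In case (ii), $\Delta$ is semi-ample over a dense open subset of
$S$. By Theorem 1.1 of \cite{HX}, a klt pair with a good minimal model over
such a subset has one over $S$.
\end{proof}

\begin{Rque}\upshape
Theorem \ref{main} has a contact version. Let $Z$ be a variety with canonical
singularities whose smooth part has a contact form with values in a line
bundle $L$ on $Z$. Suppose that $Z$ is projective over $S$ and that $L$ is
pulled back from $S$, as happens for contact resolutions. The complement of
the zero section in $L^{-1}$ is a symplectic variety, obtained from $Z$ by
base change along a $\cit^*$-bundle over $S$. Steps and log minimal models
pull back to it. So if a klt pair $(Z,\Delta)$ has a log minimal model over
$S$, then every MMP for it over $S$ terminates.
\end{Rque}

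\section{Projective symplectic varieties}

In this section $S$ is a point. A projective symplectic variety $Y$ is
{\em primitive} if $H^1(Y,\0_Y)=0$ and $\omega$ spans the space of regular
2-forms on its smooth part. A terminalisation of $Y$ is again primitive, and
its second Betti number is at least that of $Y$.

Suppose that $Y$ is primitive, terminal and $\qit$-factorial. The
Beauville--Bogomolov form $q$ has signature $(1,\dim N^1(Y)-1)$ on $N^1(Y)$,
and it is the same on all models. We have $q(A)>0$ and $q(A,D)>0$ for $A$ ample
and $D\neq0$ effective (see \cite{BL}). We scale $q$ to be integral on the
lattice $\Lambda$ of classes of Weil divisors, which is common to all models.

If $b_2(Y)\geq5$, the main results of \cite{LMP2} say that $Y$ has finitely
many models up to isomorphism, and that the automorphism group of each model
has a rational polyhedral fundamental domain in the convex hull of the
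rational nef classes. So the facets of nef cones given by flops are finite in
number up to isomorphism. This yields the following bound.

(B) There is a constant $c$ such that the class of every flopping curve, on
every model, is a positive multiple of $q(a,\cdot)$ for some $a\in\Lambda$
with $q(a)\geq-c$.

\begin{Prop}\label{exist}
Let $Y$ be a $\qit$-factorial terminal primitive symplectic variety with
$b_2(Y)\neq4$, and let $\Delta$ be an effective $\rit$-divisor. Then
$(Y,\Delta)$ has a nef model.
\end{Prop}
\begin{proof}
If $b_2(Y)=3$, the Picard number is one and $\Delta$ is nef. Assume that
$b_2(Y)\geq5$ and run an MMP for $(Y,\varepsilon\Delta)$ with scaling of an
ample divisor $A$. Suppose that it does not terminate. By \cite{BCHM}, the
scaling numbers $\lambda_i$ tend to zero. From some stage on, all steps are
flips, and we lift them by Lemma \ref{lift}. This gives an infinite sequence
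of $P$-flops between models of $Y$, where $P$ is the pull-back of the strict
transform of $\Delta$. The divisor $P$ is effective. It lies in the closure
of the set of regular classes, because $\varepsilon\Delta+\lambda_iA$ is nef
at the $i$-th stage. Hence $q(P)\geq0$, and $q(P,D)\geq0$ for every effective
divisor $D$.

If $q(P)=0$, then $P$ is orthogonal to each of its components. So it lies in
the radical of the rational subspace which they span. By the signature of
$q$, this radical is a line. After rescaling, we may assume in this case that
$P\in\Lambda$.

Let $H$ be ample on the first model of the sequence. By Lemma \ref{sign} and
(B), there are infinitely many $a\in\Lambda$ with
$$
q(a)\geq-c,\qquad u:=q(a,H)>0,\qquad v:=-q(a,P)>0.
$$
The plane spanned by $H$ and $P$ has signature $(1,1)$, and its orthogonal
complement is negative definite. Projecting $a$ to this plane, we find
$$
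q(P)\,u^2+2\,q(H,P)\,uv+q(H)\,v^2\leq c\,\bigl(q(H,P)^2-q(H)q(P)\bigr).
$$
This bounds $u$: directly if $q(P)>0$, and because $v\geq1$ if $q(P)=0$. As
$H^\perp$ is negative definite, the vectors $a$ lie in a bounded set. This is
a contradiction.
\end{proof}

By the decomposition theorem \cite{HP}, every projective symplectic variety
has a finite cover, \'etale in codimension one, of the form
\begin{equation}\label{cover}
A\times Y_1\times\cdots\times Y_k,
\end{equation}
where $A$ is an abelian variety and the $Y_j$ are primitive symplectic.

\begin{Thm}\label{proj}
Let $X$ be a projective symplectic variety with a cover (\ref{cover}) in which
no $Y_j$ has a terminalisation with $b_2=4$. This holds in particular if $X$ is
primitive with $b_2(X)\geq5$. Then every $\Delta$-MMP terminates, for every
effective $\rit$-Cartier $\rit$-divisor $\Delta$ on $X$. In particular, no log
canonical pair $(X,\Delta)$ admits an infinite sequence of flips.
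\end{Thm}
\begin{proof}
Normalising in the function field of the cover turns a $\Delta$-MMP into an
MMP of the same length for the pull-back of $\Delta$. So we may assume that
$X$ is the product (\ref{cover}), with a product symplectic form.

Let $\hat Y_j\to Y_j$ be terminalisations. Since $H^1(\hat Y_j,\0)=0$, the
pull-back of $\Delta$ to $A\times\prod\hat Y_j$ is $\rit$-linearly equivalent
to a sum of divisors pulled back from the factors. We can take for these its
restrictions to the slices through a general point, which are effective. The
divisor on $A$ is nef, and the others have nef models by Proposition
\ref{exist}. The product of $A$ and these nef models is a nef model of
$(X,\Delta)$. Now apply Theorem \ref{main}.
\end{proof}

\begin{Rque}\upshape
The first step of this proof does not use the symplectic form on $X$. So the
theorem also holds for a normal projective variety which merely has a
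symplectic cover of the above kind, such as an Enriques-type quotient.

The condition on $b_2$ enters only through (B). By Theorem \ref{main},
removing it amounts to answering the following question: does every effective
divisor on a $\qit$-factorial terminal primitive symplectic variety with
$b_2=4$ have a nef model?
\end{Rque}

\end{document}
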